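\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue}

\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Tow}{\mathrm{Tow}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\cofib}{\mathrm{cofib}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\cross}{\mathrm{cr}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
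\newcommand{\PP}{\mathcal{P}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cech}{\check{C}}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{example}[definition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{bigtheorem}{Theorem}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\title{Recovering Lie algebras from higher enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

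\begin{document}

\begin{abstract}
Knudsen attached to every spectral Lie algebra an enveloping $\E_n$-algebra for each $n$. We ask how much these algebras remember. Over an arbitrary stable base, and with no connectivity hypothesis, we prove that each enveloping algebra functor with $n\geq1$ is conservative. Over a $T(h)$-local base, these functors together embed Lie algebras into the limit of the $\infty$-categories of $\E_n$-algebras along the bar construction, and we identify the essential image. This settles a conjecture of Shi, according to which the embedding is an equivalence for $T(h)$-local spectra: the conjecture is true at height $1$ and false at every greater height. As an application, we determine all localizations of spectra at $p$-local ring spectra for which the comparison is fully faithful, and all those for which it is an equivalence.
\end{abstract}

\maketitle

\section{Introduction}

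A Lie algebra over a field of characteristic zero sits inside its universal enveloping algebra as the space of primitive elements. Lie theory is thereby made a part of associative algebra, provided one remembers the coproduct.

Over the sphere spectrum there is a whole sequence of enveloping algebras, and the role of the coproduct is played by the way in which each term of the sequence is obtained from the next. Our aim is to find out when a Lie algebra is the same thing as such a sequence. We begin by recalling the objects involved and what is known about them.

\subsection{Enveloping algebras}
Let $\C$ be a stable, presentably symmetric monoidal $\infty$-category. The main theorem of \cite{Knu} supplies, for each $n$, a left adjoint
\[U_n:\Alg_\Lie(\C)\longrightarrow\Alg^\aug_{\E_n}(\C)\]
from spectral Lie algebras to augmented (equivalently, nonunital) $\E_n$-algebras, which carries free algebras to free algebras. Its companion theorem is the formula
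\[U_n(L)\simeq C^\Lie(\Omega^nL),\]
where $C^\Lie$ denotes Lie chains. Antol\'in-Camarena, Brantner, and Heuts \cite{ABH} have since obtained the same formula for induction along a map of operads.

\subsection{Poincar\'e--Birkhoff--Witt}
In characteristic zero, a shift of $L$ is a natural summand of $U_n(L)$ for $n\geq1$, so $U_n$ detects equivalences. In that case $U_1$ even becomes fully faithful when regarded as a functor to Hopf algebras \cite{Heine}. The Poincar\'e--Birkhoff--Witt theorem of \cite{ABH} holds over the sphere, but it provides only a filtration, and the bottom stage of an infinite filtration may die in the colimit. Our first result shows that equivalences are detected nonetheless. The version with a structure group $G$ appears in \S\ref{sec:joins}.

\begin{introtheorem}[$G=\{e\}$]
Let $\C$ be any stable, presentably symmetric monoidal $\infty$-category. For every $n\geq1$, the functor $U_n$ is conservative.
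\end{introtheorem}

No connectivity, nilpotence, or finiteness is assumed. We know of no earlier proof of this statement over the sphere or over $\mathbb{F}_p$.

\subsection{The bar tower}
The bar construction $BA=1\otimes_A1$ turns $U_{n+1}(L)$ into $U_n(L)$, so the enveloping algebras assemble into a single functor
\[U_\infty:\Alg_\Lie(\C)\longrightarrow\D:=\lim\Big(\cdots\xrightarrow{B}\Alg_{\E_2}^\aug(\C)\xrightarrow{B}\Alg_{\E_1}^\aug(\C)\xrightarrow{B}\Alg_{\E_0}^\aug(\C)\Big).\]
The best results on this comparison are due to Shi \cite{Shi}. She proves that it is an equivalence for rational spectra and that it is fully faithful for $T(h)$-local spectra, where $T(h)$ is the telescope of height $h$ at a prime $p$. In the introduction to that work, she conjectures that it is an equivalence at every height.

We determine the essential image. Let $W_i$ be a suitable finite pointed complex of type $i$ with a $v_i$ self-map $\Sigma^{d_i}W_i\to W_i$ (see \S\ref{sec:self-maps}). Using cotensors in $\D$, set
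\[v_i^{-1}A=\colim\Big(A^{W_i}\to A^{\Sigma^{d_i}W_i}\to A^{\Sigma^{2d_i}W_i}\to\cdots\Big).\]
The version of the following result for a general $T(h)$-local base is stated in \S\ref{sec:image}.

\begin{introtheorem}[$\C=\Sp_{T(h)}$]
An object $A\in\D$ lies in the essential image of $U_\infty$ if and only if $v_i^{-1}A$ is trivial for $0<i<h$, and none of these conditions follows from the others. In particular,
\[\Alg_\Lie(\Sp_{T(1)})\simeq\lim_n\Alg_{\E_n}^\aug(\Sp_{T(1)}),\]
while for $h\geq2$ there is no equivalence between $\Alg_\Lie(\Sp_{T(h)})$ and $\D$.
\end{introtheorem}

Thus, Shi's conjecture holds at height $1$ and fails at all greater heights, for every prime (see also Remark \ref{rem:shi}). For $h\geq2$, an explicit object outside the image is
\[A_n=L_{T(h)}\Sigma^\infty_+\tau_{\geq h+3}\Omega^nBU.\]
Since $T(h)$-local Lie algebras model $v_h$-periodic spaces \cite{Heu21}, the positive part of the theorem identifies the homotopy theory of $v_1$-periodic spaces with that of towers of $K(1)$-local $\E_n$-algebras.

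The chromatic hypothesis is forced by the problem, as the following application shows.

\begin{introtheorem}\label{thm:classification}
Let $R$ be a nonzero $p$-local homotopy ring spectrum, and let $\C=\Sp_R$ be the $\infty$-category of $R$-local spectra.
\begin{enumerate}
\item $U_\infty$ is fully faithful if and only if $\Sp_{K(h)}\subseteq\Sp_R\subseteq\Sp_{T(h)}$ for some $0\leq h<\infty$.
\item $U_\infty$ is an equivalence if and only if $\Sp_R$ is $\Sp_{\mathbb{Q}}$ or $\Sp_{K(1)}$.
\end{enumerate}
\end{introtheorem}

For $h\geq2$, we do not classify the objects of $\D$ that lie outside the image.

\subsection{Sketch of argument}
The main point is that $\D$ behaves like a theory of spaces in which every object is infinitely connected. For any $\C$, the levelwise tensor product is the Cartesian product of $\D$, and the bar construction is an equivalence from monoids in $\D$ to $\D$. These two properties force the fiber of a map to be computed by a bar construction. It follows that the left adjoint $U_\infty$ also preserves finite limits.

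We may therefore test the unit and the counit of the adjunction after cotensoring with a finite complex. As in the construction of the Bousfield--Kuhn functor, cotensoring with a complex of type $h$ produces infinite loop objects, and for these the comparison is a short calculation with commutative algebras. What this test misses is periodic of smaller positive height. There is no such height when $h=1$. When $h\geq2$, each smaller height occurs, by a theorem of Bousfield on the Morava $K$-theory of spaces.

The proof of Theorem \ref{thm:conservative} is independent of these ideas. We write the fiber of $L\amalg L'\to L\times L'$ as the join of $\Omega L$ and $\Omega L'$, show that the join inverts homology equivalences, and then build $L$ from its homology and such fibers.

\subsection{Linear outline}
\begin{enumerate}
\item[\S\ref{sec:tower}] We define the bar tower and study $\infty$-categories in which every object can be delooped.
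\item[\S\ref{sec:enveloping}] We construct $U_\infty$ and prove Theorem \ref{thm:conservative}.
\item[\S\ref{sec:periodicity}] We compare commutative monoids on the two sides and prove Theorems \ref{thm:image} and \ref{thm:classification}.
\item[\S\ref{sec:deferred}] We give the postponed proof that the objects of $\D$ can be delooped.
\end{enumerate}

\subsection{Acknowledgments}
The question answered by Theorem \ref{thm:image} is Shi's, as are the rational equivalence and the full faithfulness for $\Sp_{T(h)}$. We reprove these two results along the way, for a general base. Turning a periodic self-map into an infinite loop structure is the idea of Bousfield and Kuhn (see \cite{Bou01,EHMM}). The counterexample was suggested by Kuhn's work \cite{Kuh06}, in which lower heights obstruct a description of $L_{T(h)}\Sigma_+^\infty\Omega^\infty E$ as a free commutative algebra. The $T(h)$-local chains on connective covers of loop spaces are compared with enveloping algebras by Barkan, Heuts, and Shi \cite{BHS}.

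The principle that classical theorems on joins and fibers hold for spectral Lie algebras is developed by Blans and Heuts \cite{BH}. For $\C=\Sp$, Lemma \ref{lem:ganea} and the first assertion of Lemma \ref{lem:join} follow from their results. The passage from cross effects to functors in \S\ref{sec:joins} is a variant of the method of Johnson and McCarthy \cite{JM}.

\subsection{Conventions}
\begin{enumerate}
\item We use the language of \cite{HA}, enlarging the universe when forming functor categories with large domain. The letter $\C$ always denotes a stable, presentably symmetric monoidal $\infty$-category with unit $1$.
\item In a pointed presentable $\infty$-category, $*$ is the zero object, and $Z\otimes Y$ and $Y^Z$ are the tensor and cotensor of $Y$ with a pointed space $Z$. In the stable case we allow $Z$ to be a spectrum, and we write $[k]$ for the $k$-fold suspension.
\item The symbols $\Mon$ and $\CMon$ denote monoids and commutative monoids for the Cartesian product. We regard monoids as simplicial objects satisfying the Segal condition \cite[4.1.2]{HA}. The \v{C}ech nerve of $*\to Y$ is written $\Cech(Y)_\bullet$.
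\item We write $\Sym^k(V)=(V^{\otimes k})_{h\Sigma_k}$ and $\Sym=\bigoplus_{k\geq0}\Sym^k$. Lie algebras are graded as in \cite{Knu}. Our $U_n(L)$ is augmented, and its augmentation ideal is the nonunital algebra so denoted in \cite{Knu}.
\item We set $T(0)=K(0)=H\mathbb{Q}$. We say that $\C$ is \emph{$T(h)$-local} if its mapping spectra are $T(h)$-local. Equivalently, $E\otimes V\simeq0$ for every $V\in\C$ and every $T(h)$-acyclic spectrum $E$.
\end{enumerate}

\section{The bar tower}\label{sec:tower}

\subsection{Bar constructions}\label{sec:bar}
Let $\K$ be the $\infty$-category of symmetric monoidal $\infty$-categories $\X$ in which the unit is a zero object, sifted colimits exist, and the tensor product preserves sifted colimits. Its morphisms are the symmetric monoidal functors preserving sifted colimits. Limits in $\K$ are computed on underlying $\infty$-categories.

If $\X\in\K$ and $\V$ is symmetric monoidal, then $\Fun^\otimes(\V,\X)$ lies in $\K$, with tensor products and sifted colimits formed pointwise. By way of symmetric monoidal envelopes \cite[2.2.4]{HA}, the $\infty$-categories $\Alg(\X)$ and $\CAlg(\X)$ of associative and commutative algebras are of this form. In particular, $\Alg$, $\CAlg$, and $\Fun^\otimes(\V,-)$ commute with one another and with limits.

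Since geometric realization in $\X$ is symmetric monoidal, the bar construction is a natural transformation
\[B_\X:\Alg(\X)\to\X,\qquad A\mapsto 1\otimes_A1,\]
of endofunctors of $\K$. We write $\Alg^n$ for the $n$-fold iterate of $\Alg$, which is $\Alg_{\E_n}$ by Dunn additivity \cite[5.1.2.2]{HA}.

\begin{definition}
For $\X\in\K$, we let $\Tow(\X)$ be the limit of the tower $\{\Alg^n(\X)\}_{n\geq0}$ with transition functors
\[t_n=\Alg^n(B_\X):\Alg^{n+1}(\X)\to\Alg^n(\X).\]
We write $\ev_n(A)=A_n$ for the components of an object $A$.
\end{definition}

The functor $\Alg$ preserves limits and $\Alg(t_n)=t_{n+1}$, so there is an equivalence $\Alg(\Tow(\X))\simeq\lim_n\Alg^{n+1}(\X)\simeq\Tow(\X)$. We call it the \emph{shift}.

Let $\C_*\in\K$ be the $\infty$-category of objects of $\C$ containing $1$ as a retract, under the tensor product of $\C$. Then $\Alg^n(\C_*)\simeq\Alg^\aug_{\E_n}(\C)$, so the limit considered in the introduction is
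\[\D=\Tow(\C_*).\]
The augmentation ideal is an equivalence $I:\C_*\to\C$ of underlying $\infty$-categories. The induced functor $I:\Alg^n(\C_*)\to\C$ is conservative and preserves limits.

\subsection{Deloopable $\infty$-categories}
Let $\Y$ be a pointed presentable $\infty$-category in which finite products commute with sifted colimits, regarded as an object of $\K$ under the Cartesian product. The functor $B:\Mon(\Y)\to\Y$ is geometric realization. Its right adjoint sends $Y$ to the monoid $\Cech(Y)_\bullet$, whose underlying object is $\Omega Y$.

\begin{definition}
Such an $\infty$-category $\Y$ is \emph{deloopable} if $B:\Mon(\Y)\to\Y$ is an equivalence.
\end{definition}

\begin{example}\label{ex:deloopable}
A stable presentable $\infty$-category is deloopable. So is the $\infty$-category of Lie algebras, or of nonunital commutative algebras, in $\C$. Indeed, the forgetful functor to $\C$ is conservative and preserves limits and sifted colimits, so the unit and the counit of the adjunction may be checked in $\C$.
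\end{example}

The example that matters most is the following. Its proof uses nothing from \S\ref{sec:enveloping} or \S\ref{sec:periodicity}, and we postpone it to \S\ref{sec:deferred}.

\begin{proposition}\label{prop:deloopable}
The symmetric monoidal structure of $\D$ is Cartesian, and $\D$ is deloopable. If $\Y$ is deloopable and $F:\Y\to\C_*$ is symmetric monoidal and preserves colimits, then $\Tow(F):\Tow(\Y)\to\D$ preserves colimits.
\end{proposition}

\begin{lemma}\label{lem:basic}
Let $\Y$ be deloopable.
\begin{enumerate}
\item The functor $\Omega:\Y\to\Y$ is conservative and preserves sifted colimits.
\item A morphism of $\Y$ with trivial fiber is an equivalence.
\item There is an equivalence $\CMon(\Y)\simeq\Sp(\Y)$ over $\Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functor $\Omega$ is $B^{-1}$ followed by the forgetful functor $\Mon(\Y)\to\Y$, which proves (1). If $f:X\to Y$ has trivial fiber, the fiber sequence $\Omega X\to\Omega Y\to\fib(f)$ shows that $\Omega f$ is an equivalence, so (2) follows from (1).

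The bar construction of $\CMon(\Y)$ is obtained by applying $\CMon$ to that of $\Y$, so it is an equivalence. Since $\CMon(\Y)$ is semiadditive, its bar construction is its suspension functor. Therefore, $\CMon(\Y)$ is stable, and
\[\CMon(\Y)\simeq\Sp(\CMon(\Y))\simeq\CMon(\Sp(\Y))\simeq\Sp(\Y).\qedhere\]
\end{proof}

\subsection{Exactness}
The fiber of a map $X\to Y$ of connected spaces is the quotient of $\Omega Y$ by $\Omega X$. The same is true in a deloopable $\infty$-category. For $f:X\to Y$, let $\epsilon_\bullet:\Cech(X)_\bullet\to X$ be the augmentation, and set
\[\Psi(f)=|\fib(f\epsilon_\bullet)|.\]

\begin{lemma}\label{lem:fiber}
In a deloopable $\infty$-category, the natural map $\Psi(f)\to\fib(f)$ is an equivalence.
\end{lemma}
\begin{proof}
For each $j$, the map $\epsilon_j$ factors naturally through $\Cech(X)_0=*$. Hence $\fib(f\epsilon_j)\simeq(\Omega X)^j\times\Omega Y$, naturally in $f$. By Lemma \ref{lem:basic}, the functor $\Psi$ preserves sifted colimits and finite products of arrows.

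The claim holds for $X\to*$, because $|\Cech(X)_\bullet|\simeq X$. It holds for $\id_Y$, because $\fib(\epsilon_\bullet)$ is then the \v{C}ech nerve of $\Omega Y\to*$, a map with a section. Taking products, it holds for every projection $X\times Y\to Y$.

For general $f$, let $f_\bullet$ be the simplicial arrow obtained by pulling $f$ back along $\Cech(Y)_\bullet\to Y$. Since $\Cech(Y)_j\to Y$ is null, each $f_j$ is equivalent to a projection, and $\fib(f_j)\to\fib(f)$ is an equivalence. Therefore, the composite
\[|\Psi(f_\bullet)|\simeq\Psi(|f_\bullet|)\longrightarrow\Psi(f)\longrightarrow\fib(f)\]
is an equivalence. On the other hand, the simplicial arrow $\Cech(X)_\bullet\to\Cech(Y)_\bullet$ maps to $f_\bullet$ over $f$, and its realization is $f$. Thus, $|f_\bullet|\to f$ has a section. The first arrow in the display now has both a left and a right inverse, so both arrows are equivalences.
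\end{proof}

\begin{proposition}\label{prop:exact}
Let $F:\Y\to\Y'$ be a functor between deloopable $\infty$-categories. If $F$ preserves finite products and sifted colimits, then it preserves finite limits.
\end{proposition}
\begin{proof}
The simplicial object $F\Cech(X)_\bullet$ is a monoid with realization $FX$. Since $\Y'$ is deloopable, the comparison $F\Cech(X)_\bullet\to\Cech(FX)_\bullet$ is an equivalence. In particular, $F$ preserves loop objects. A null map $Z\to Y$ is the product of $Z\to*$ and $*\to Y$, so $F$ preserves the fibers of null maps. Each $f\epsilon_j$ is null, whence $F\Psi(f)\simeq\Psi(Ff)$. By Lemma \ref{lem:fiber}, $F$ preserves all fibers.

Finally, the fiber of $X\times_YZ\to X\times Z$ is $\Omega Y$. The comparison $F(X\times_YZ)\to FX\times_{FY}FZ$ is therefore a map over $FX\times FZ$ inducing an equivalence on fibers. Its own fiber is then trivial, and Lemma \ref{lem:basic} applies.
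\end{proof}

\begin{corollary}\label{cor:sifted}
In a deloopable $\infty$-category $\Y$, sifted colimits commute with finite limits.
\end{corollary}
\begin{proof}
For $J$ sifted, apply the proposition to $\colim:\Fun(J,\Y)\to\Y$.
\end{proof}

\section{Enveloping algebras}\label{sec:enveloping}

\subsection{Lie algebras}\label{sec:lie}
Write $\A=\CAlg(\C_*)$ for the $\infty$-category of augmented commutative algebras, which we identify through $I$ with that of nonunital commutative algebras. Write $\Lie(V)$ for the free Lie algebra on $V$. For either type of algebra, let $\triv$ be the trivial algebra functor and $Q$ its left adjoint, the functor of derived indecomposables. We use the following known facts. The constructions in the first three are compatible with symmetric monoidal left adjoints in the variable $\C$.
\begin{enumerate}
\item[(L1)] The adjunction $Q\dashv\triv$ exhibits $\C$ as the stabilization of $\Alg_\Lie(\C)$, and likewise of $\A$ \cite[Proposition 6.3]{Heu24}.
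\item[(L2)] The reduced Lie chains $\overline C^\Lie=Q[1]$ satisfy $\overline C^\Lie(\triv\,V)\simeq\bigoplus_{k\geq1}\Sym^k(V[1])$, naturally in $V$. This is the Koszul duality of the Lie operad with the cocommutative cooperad \cite{FG,Heu24}.
\item[(L3)] The functor $C^\Lie=1\oplus\overline C^\Lie:\Alg_\Lie(\C)\to\C_*$ is symmetric monoidal for the Cartesian structure on its source. (It takes values in cocommutative coalgebras, and the K\"unneth map is checked on the filtration with associated graded $\Sym(L[1])$; see \cite[\S3.1]{Knu} and \cite{BH}.)
\item[(L4)] The functor $U_n$ is a left adjoint, and there is a natural equivalence $U_n(L)\simeq C^\Lie(\Omega^nL)$ of augmented $\E_n$-algebras \cite[Theorems A and B]{Knu}.
\end{enumerate}

Since $\Alg_\Lie(\C)$ is deloopable, all transition functors in its bar tower are equivalences. Thus, $\ev_0:\Tow(\Alg_\Lie(\C))\to\Alg_\Lie(\C)$ is an equivalence, with inverse $L\mapsto(\Omega^nL)_n$.

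\begin{definition}
The functor $U_\infty$ is the composite
\[\Alg_\Lie(\C)\simeq\Tow(\Alg_\Lie(\C))\xrightarrow{\Tow(C^\Lie)}\Tow(\C_*)=\D.\]
\end{definition}

By (L4), we have $\ev_nU_\infty\simeq U_n$, and in particular $BU_{n+1}\simeq U_n$ and $U_0=C^\Lie$. Propositions \ref{prop:deloopable} and \ref{prop:exact} give the following.

\begin{corollary}\label{cor:U exact}
For every $\C$, the functor $U_\infty$ preserves colimits and finite limits. In particular, it has a right adjoint, which we denote by $\Lambda$.
\end{corollary}

\subsection{Weights}
Let $\C^{\mathrm{gr}}$ be the $\infty$-category of objects of $\C$ graded by a weight $w\geq0$, under Day convolution. Call an object \emph{positive} if it vanishes in weight zero.

\begin{lemma}\label{lem:weights}
The functor $Q$ is conservative on positive Lie algebras in $\C^{\mathrm{gr}}$, and on positive nonunital commutative algebras.
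\end{lemma}
\begin{proof}
Let $O$ be the free algebra monad, so that $QA=|O^\bullet A|$. Suppose that $w$ is the least weight in which $f$ fails to be an equivalence. For $k\geq2$, the map $f^{\otimes k}$ is an equivalence in weights at most $w$. Therefore, the weight $w$ part of $\cofib(O^\bullet f)$ is the constant simplicial object on $\cofib(f)_w$, and $\cofib(Qf)_w\simeq\cofib(f)_w\not\simeq0$.
\end{proof}

\begin{remark}\label{rem:weights}
We apply the lemma as follows. Consider a natural map between two functors of several Lie algebras, with the functors and the map built from finite limits and colimits. Both functors preserve sifted colimits, so the map is an equivalence if it is so on free Lie algebras. Both functors commute with the sum over weights $\C^{\mathrm{gr}}\to\C$, and a free Lie algebra lifts to a positive one by placing its generators in weight one. It is therefore enough to check that $\overline C^\Lie$ inverts the map on positive Lie algebras in $\C^{\mathrm{gr}}$.
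\end{remark}

\subsection{Joins}\label{sec:joins}
The \emph{join} $L\star L'$ of two Lie algebras is the pushout of the projections $L\leftarrow L\times L'\to L'$.

\begin{lemma}\label{lem:join}
The join preserves colimits in each variable. If $Qf$ and $Qf'$ are equivalences, then $f\star f'$ is an equivalence.
\end{lemma}
\begin{proof}
The functor $L\star-$ preserves sifted colimits and the zero object. By (L3), there is a natural equivalence
\[\overline C^\Lie(L\star L')\simeq\big(\overline C^\Lie(L)\otimes\overline C^\Lie(L')\big)[1].\]
Hence $\overline C^\Lie$ inverts the map $(L\star L')\amalg(L\star L'')\to L\star(L'\amalg L'')$, which is therefore an equivalence by Remark \ref{rem:weights}. This proves the first assertion.

It follows that $L\mapsto L\star\Lie(-)$ is a colimit-preserving functor
\[\Alg_\Lie(\C)\longrightarrow\Fun^L(\C,\Alg_\Lie(\C)).\]
The target is pointed and presentable. Its suspension is precomposition with the suspension of $\C$, so it is stable. By (L1) and the universal property of stabilization \cite[1.4.4.5]{HA}, this functor factors through $Q$. Thus, $f\star\id_{L'}$ is an equivalence when $L'$ is free, and hence for every $L'$, since every Lie algebra is a colimit of free ones. The second assertion follows by symmetry.
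\end{proof}

The next statement is a Lie algebra version of a theorem of Ganea.

\begin{lemma}\label{lem:ganea}
There is a natural equivalence $\Omega L\star\Omega L'\simeq\fib(L\amalg L'\to L\times L')$.
\end{lemma}
\begin{proof}
Put $Z=L\times L'$, and write $F_E$ for the fiber of a map $E\to Z$. As $E$ ranges over the pushout square with vertices $0$, $L$, $L'$, and $L\amalg L'$, the fibers form a square with vertices $\Omega L\times\Omega L'$, $\Omega L'$, $\Omega L$, and $F_{L\amalg L'}$, in which the first two maps are the projections. We must show that this square is a pushout. By Remark \ref{rem:weights}, we may assume that $L$ and $L'$ are positive and check the claim after applying $C^\Lie$.

The simplicial object $E\times_Z\Cech(Z)_\bullet$ is the bar construction of a natural action of $\Omega Z$ on $F_E$, and its realization is $E$ by Corollary \ref{cor:sifted}. By (L3), $C^\Lie(F_E)$ is then naturally a module over $U=C^\Lie(\Omega Z)$, and
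\[1\otimes_UC^\Lie(F_E)\simeq C^\Lie(E).\]
The objects $C^\Lie(E)$ form a pushout square. Hence the total cofiber $M$ of the square of modules $C^\Lie(F_E)$ satisfies $1\otimes_UM\simeq0$. The augmentation ideal of $U$ is positive, so a nonzero component of $M$ of least weight would survive to $1\otimes_UM$. Thus, $M\simeq0$.
\end{proof}

Recall from \cite{Knu} that a homomorphism $G\to\mathrm{Top}(n)$ determines an enveloping algebra functor $U_G$ on $\Alg_\Lie(\Mod_G(\C))$, with values in algebras over the operad of $G$-framed $n$-disks. Its underlying object is again given by the formula of (L4).

\begin{bigtheorem}\label{thm:conservative}
Let $\C$ be a stable, presentably symmetric monoidal $\infty$-category. For every $n\geq1$ and every continuous homomorphism $G\to\mathrm{Top}(n)$, the functor $U_G$ is conservative.
\end{bigtheorem}
\begin{proof}
Equivalences are detected after forgetting the action, so we may take $G$ to be trivial. Since $U_1\simeq B^{n-1}U_n$, we may take $n=1$. Let $\mathcal{W}$ be the class of morphisms inverted by $U_1$. It is closed under coproducts because $U_1$ is a left adjoint, and it is inverted by $Q$ because $C^\Lie\simeq BU_1$.

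For a functor $F:\Alg_\Lie(\C)\to\C$ preserving the zero object and sifted colimits, set
\[\cross F(L,L')=\fib\big(F(L\amalg L')\to F(L)\oplus F(L')\big).\]
This cross effect is a natural summand of $F(L\amalg L')$, and its formation preserves colimits in $F$. Set ${\perp}F(L)=\cross F(L,L)$, and let $\Gamma F$ be the cofiber of the map ${\perp}F\to F$ induced by the fold map. We make two observations.
\begin{enumerate}
\item \emph{The map $\cross F\to\cross\Gamma F$ is null.} The inclusions of $L$ and $L'$ into $L\amalg L'$ factor the map $\cross F(L,L')\to F(L\amalg L')$ through ${\perp}F(L\amalg L')$. Its composite to $\Gamma F(L\amalg L')$ is therefore null, and $\cross\Gamma F(L,L')$ is a summand of this object.
\item \emph{If $\cross F$ inverts $\mathcal{W}\times\mathcal{W}$, then ${\perp}F$ inverts $\mathcal{W}$, and $\cross\Gamma F$ inverts $\mathcal{W}\times\mathcal{W}$.} The first claim is clear. Since $\mathcal{W}$ is closed under coproducts, it implies that $\cross{\perp}F$ inverts $\mathcal{W}\times\mathcal{W}$, and the second claim follows by taking cofibers.
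\end{enumerate}

Now let $F$ be the forgetful functor. For $f\in\mathcal{W}$, the map $Q\Omega f$ is an equivalence by (L4). Lemmas \ref{lem:join} and \ref{lem:ganea} therefore show that $\cross F$ inverts $\mathcal{W}\times\mathcal{W}$. By (2), the fiber ${\perp}\Gamma^kF$ of $\Gamma^kF\to\Gamma^{k+1}F$ inverts $\mathcal{W}$ for every $k$. Hence so does the fiber of
\[F\longrightarrow\Gamma^\infty F:=\colim_k\Gamma^kF.\]
By (1), the cross effect of $\Gamma^\infty F$ vanishes. Thus, $\Gamma^\infty F$ preserves finite coproducts as well as sifted colimits, and so all colimits. By (L1), it factors through $Q$, so it too inverts $\mathcal{W}$. We conclude that $F$ inverts $\mathcal{W}$, and $F$ is conservative.
\end{proof}

\section{Periodicity}\label{sec:periodicity}

\subsection{Commutative monoids}
In this subsection, $\C$ is still arbitrary. Write $\PP=\CMon(\D)$. Since $\D$ is Cartesian, we have
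\[\PP\simeq\CAlg(\Tow(\C_*))\simeq\Tow(\A),\]
where $\A$ carries its tensor product. This tensor product is the coproduct, so the forgetful functors $\Alg^n(\A)\to\A$ are equivalences, and they identify each transition functor with the suspension $\Sigma$ of $\A$. Therefore,
\begin{equation}\label{eq:P}
\PP\simeq\lim\big(\cdots\xrightarrow{\Sigma}\A\xrightarrow{\Sigma}\A\big)\simeq\Fun^L(\Sp,\A).
\end{equation}
In particular, $\PP$ is stable and presentable. If $\mathcal{E}$ is stable and presentable, then $\Sigma$ acts invertibly on $\Fun^L(\mathcal{E},\A)$, so $\ev_0$ induces an equivalence
\begin{equation}\label{eq:universal}
\Fun^L(\mathcal{E},\PP)\simeq\Fun^L(\mathcal{E},\A).
\end{equation}
Let $S:\C\to\PP$ be the left adjoint corresponding to $\Sym:\C\to\A$, and set $q=Q\circ\ev_0:\PP\to\C$. Note that $qS\simeq\id_\C$.

The functors $U_\infty$ and $\Lambda$ preserve finite products, so they induce an adjunction on commutative monoids, whose unit and counit lie over those of $U_\infty\dashv\Lambda$. By Lemma \ref{lem:basic} and (L1), we have $\CMon(\Alg_\Lie(\C))\simeq\C$, with forgetful functor $\triv$.

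\begin{lemma}\label{lem:abelian}
The functor $\CMon(U_\infty):\C\to\PP$ is equivalent to $V\mapsto S(V[1])$.
\end{lemma}
\begin{proof}
For $k\geq2$, the linearization $\colim_m\Sym^k(V[m])[-m]$ vanishes. It follows that the natural map
\[\colim_mI(\Sigma^mA)[-m]\longrightarrow QA\]
is an equivalence for free $A\in\A$. Both sides preserve sifted colimits, so it is an equivalence for every $A$.

By \eqref{eq:universal}, it suffices to identify the left adjoint $F=\ev_0\circ\CMon(U_\infty):\C\to\A$. By (L2), we have $IF(V)\simeq\bigoplus_{k\geq1}\Sym^k(V[1])$, and the first summand determines a natural map of algebras $\Sym(V[1])\to F(V)$. Since $F$ commutes with suspension, the formula above identifies $QF$ with the linearization of $IF$, to which only the first summand contributes. Our map is therefore inverted by $Q$. The same holds in $\C^{\mathrm{gr}}$ with $V$ placed in weight one, where the map is an equivalence by Lemma \ref{lem:weights}. Summing over weights completes the proof.
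\end{proof}

\subsection{Self-maps}\label{sec:self-maps}
From here through \S\ref{sec:infinite loops}, we assume that $\C$ is $T(h)$-local.

Suppose that $h\geq1$. By the periodicity theorem \cite{HS}, a finite $p$-local spectrum of type $i\geq1$ has a self-map of positive degree that is an isomorphism in $K(i)$-homology and nilpotent in the other Morava $K$-theories. Starting from a Moore space of large dimension, we may therefore choose finite pointed complexes $W_i$ of type $i$ and self-maps $v_i$ of this kind, for $1\leq i\leq h$, with
\[W_1=S^k\cup_pe^{k+1},\qquad W_{i+1}=\cofib\big(v_i:\Sigma^{d_i}W_i\to W_i\big).\]
Let $T_i$ be the telescope of the dual self-map on the Spanier--Whitehead dual $DW_i$. For $i<h$, this spectrum is $T(h)$-acyclic. The map $v_h$ is a $T(h)$-equivalence, since its cofiber has type $h+1$.

We set $W=W_h$ if $h\geq1$ and $W=S^3$ if $h=0$. In either case, a $T(h)$-local spectrum annihilated by $W$ or by $DW$ is zero. Applying this to mapping spectra, we see that $(-)^W$ is conservative on $\C$, and hence on $\Alg_\Lie(\C)$.

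\begin{lemma}\label{lem:cotensor}
Let $\Y$ be one of $\Alg_\Lie(\C)$, $\A$, and $\D$.
\begin{enumerate}
\item For $Y\in\Y$, the functor $Z\mapsto Y^Z$ inverts $T(h)$-equivalences of pointed spaces.
\item The functor $(-)^W:\Y\to\Y$ factors through $\CMon(\Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim (1) holds in $\C$, and therefore in $\Alg_\Lie(\C)$, $\A$, and $\Alg^n(\C_*)$, where limits are computed in $\C$. For $A,A'\in\D$, we have
\[\Map_\D(A',A^Z)\simeq\lim_n\Map_*\big(Z,\Map(A_n',A_n)\big).\]
Each term on the right inverts $T(h)$-equivalences in $Z$, so (1) holds in $\D$.

If $h\geq1$, then $v_h$ induces a natural equivalence $Y^W\simeq\Omega^{d_h}Y^W$ by (1). This lifts $(-)^W$ to the limit of $\Y$ along $\Omega^{d_h}$, which is $\Sp(\Y)\simeq\CMon(\Y)$.

If $h=0$, then $Y^W\simeq Y^{S^3_{\mathbb{Q}}}$ by (1). In Quillen's model \cite{Qui}, free Lie algebras on generators of degree $2$ give a functor from finite-dimensional rational vector spaces to pointed spaces that takes sums to wedges and $\mathbb{Q}$ to $S^3_{\mathbb{Q}}$. Thus, $S^3_{\mathbb{Q}}$ is a cocommutative comonoid for the wedge, which proves (2).
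\end{proof}

\begin{proposition}\label{prop:stable}
The functor $S:\C\to\PP$ is fully faithful, and its essential image contains $P^W$ for every $P\in\PP$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:basic} and (L1), the forgetful functor $\CMon(\A)\to\A$ is $\triv:\C\to\A$. Lemma \ref{lem:cotensor} therefore gives a natural equivalence $A^W\simeq\triv((IA)^W)$ in $\A$. Passing to left adjoints, we obtain a natural equivalence $W\otimes A\simeq\Sym(W\otimes QA)$. By \eqref{eq:universal} with $\mathcal{E}=\PP$, it lifts to an equivalence of exact endofunctors of $\PP$,
\begin{equation}\label{eq:free}
W\otimes P\simeq S(W\otimes qP).
\end{equation}

Fix $V,V'\in\C$, and consider the mapping spectrum $M=\map_\PP(SV,SV')$. It is $T(h)$-local, because $S$ has a right adjoint. The map $M\to\map_\C(V,V')$ induced by $q$ has a section induced by $S$, so its fiber $N$ is a summand of $M$. We must show that $N\simeq0$.

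The functor $W\otimes-$ induces the map
\[M\longrightarrow\map_\PP(W\otimes SV,W\otimes SV')\simeq DW\otimes W\otimes M\]
given by the unit of the ring spectrum $DW\otimes W$. By \eqref{eq:free}, this functor factors through $q$, so the map vanishes on $N$. Since $N$ is a summand, the unit map $N\to DW\otimes W\otimes N$ is null. It follows that the free module $DW\otimes W\otimes N$ is zero. As $N$ is $T(h)$-local, we conclude that $N\simeq0$.

The essential image of $S$ is closed under retracts, and it contains every object $W\otimes P$ by \eqref{eq:free}. The object $P^W\simeq DW\otimes P$ is a retract of $W\otimes(DW\otimes DW\otimes P)$.
\end{proof}

\subsection{The essential image}\label{sec:image}
For an object $Y$ of a deloopable $\infty$-category and $0<i<h$, set
\[v_i^{-1}Y=\colim_rY^{\Sigma^{rd_i}W_i},\]
with transition maps induced by $v_i$. This construction preserves fibers by Corollary \ref{cor:sifted}, and it commutes with $U_\infty$ by Corollary \ref{cor:U exact}.

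\begin{bigtheorem}\label{thm:image}
Let $h\geq0$, and let $\C$ be a $T(h)$-local stable, presentably symmetric monoidal $\infty$-category.
\begin{enumerate}
\item The functor $U_\infty:\Alg_\Lie(\C)\to\lim_n\Alg^\aug_{\E_n}(\C)$ is fully faithful.
\item Its essential image consists of the objects $A$ such that $v_i^{-1}A\simeq*$ for all $0<i<h$. In particular, $U_\infty$ is an equivalence if $h\leq1$.
\item Suppose that $h\geq2$ and that $K(h)\otimes1\not\simeq0$ in $\C$. For each $0<i<h$, there is an object that satisfies every condition in \textup{(2)} except the $i$th. Moreover, the source and target of $U_\infty$ are inequivalent $\infty$-categories.
\end{enumerate}
\end{bigtheorem}

We prove the first two parts here and the third in \S\ref{sec:infinite loops}.

\begin{proof}[Proof of \textup{(1)} and \textup{(2)}]
By Corollary \ref{cor:U exact}, both $U_\infty$ and $\Lambda$ preserve cotensors with finite pointed complexes. Hence the unit $\eta$ and the counit $\varepsilon$ of the adjunction commute with such cotensors.

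Let $L$ be a Lie algebra. By Lemma \ref{lem:cotensor}, $L^W$ underlies a commutative monoid. By Lemma \ref{lem:abelian} and Proposition \ref{prop:stable}, the functor $\CMon(U_\infty)$ is fully faithful. Therefore, $(\eta_L)^W\simeq\eta_{L^W}$ is an equivalence. Since $(-)^W$ is conservative on Lie algebras, this proves (1).

The object of $\C$ underlying $v_i^{-1}L$ is $T_i\otimes L$, which vanishes for $i<h$. Thus, $v_i^{-1}U_\infty(L)\simeq*$, and the conditions in (2) are necessary.

For the converse, let $A\in\D$, and let $F$ be the fiber of $\varepsilon_A:U_\infty\Lambda A\to A$. By Lemma \ref{lem:basic}, it suffices to show that $F\simeq*$ when $A$ satisfies the conditions. There are three steps.

\emph{Step 1: $F^W\simeq*$ for every $A$.} By Lemma \ref{lem:cotensor}, $A^W$ underlies an object $P\in\PP$, and then $A^{W\wedge W}$ underlies $P^W$. By Lemma \ref{lem:abelian} and Proposition \ref{prop:stable}, $A^{W\wedge W}$ lies in the image of $U_\infty$. By (1), the counit is an equivalence on this object, so $F^{W\wedge W}\simeq*$. If $h=0$, this says that $\Omega^6F\simeq*$, so $F\simeq*$ and the proof is complete.

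Suppose that $h\geq1$, and consider the finite pointed complexes $Z$ with $F^Z\simeq*$. This class is closed under retracts. By Lemma \ref{lem:basic}, it contains $Z$ if and only if it contains $\Sigma Z$, and it has the two-out-of-three property for cofiber sequences. It is therefore the preimage of a thick subcategory of finite spectra. The complexes $W$ and $W\wedge W$ both have type $h$, so they generate the same thick subcategory \cite{HS}. Hence $F^W\simeq*$.

\emph{Step 2: $F^{W_1}\simeq*$ if $A$ satisfies the conditions.} Both $A$ and $U_\infty\Lambda A$ satisfy them, so $F$ does too. Suppose that $F^{W_{i+1}}\simeq*$ for some $0<i<h$. This object is the fiber of $F^{W_i}\to F^{\Sigma^{d_i}W_i}$, so that map is an equivalence by Lemma \ref{lem:basic}. All transition maps defining $v_i^{-1}F$ are then equivalences, and $F^{W_i}\simeq v_i^{-1}F\simeq*$. The claim follows from Step 1 by descending induction.

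\emph{Step 3: $F\simeq*$.} By Step 2 and Lemma \ref{lem:basic}, the degree $p$ map of $S^k$ induces an equivalence of $F^{S^k}$. Hence $F^{S^k}\simeq F^Z$, where $Z=S^k[1/p]$ is the mapping telescope. The space $Z$ is $T(h)$-acyclic, since $h\geq1$. By Lemma \ref{lem:cotensor}, we have $\Omega^kF\simeq F^Z\simeq*$, and so $F\simeq*$.
\end{proof}

Step 1 also recovers Lie algebras from $\D$ as a quotient, at every height.

\begin{corollary}
For $T(h)$-local $\C$, the functor $\Lambda$ exhibits $\Alg_\Lie(\C)$ as the localization of $\D$ at the morphisms $f$ for which $f^W$ is an equivalence.
\end{corollary}
\begin{proof}
Having a fully faithful left adjoint, $\Lambda$ is the localization at the morphisms it inverts. By Step 1, we have $f^W\simeq U_\infty((\Lambda f)^W)$, and the latter is an equivalence if and only if $\Lambda f$ is.
\end{proof}

\subsection{Infinite loop spaces}\label{sec:infinite loops}
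Assume that $h\geq1$. We need two results on the homology of spaces.

\begin{theorem}[{Carmeli--Schlank--Yanovski \cite[Theorem E]{CSY}}]\label{thm:CSY}
An $h$-connected space with finitely many nonzero homotopy groups, all finite, is $T(h)$-acyclic.
\end{theorem}

\begin{theorem}[Bousfield \cite{Bou99}]\label{thm:bousfield}
A $K(h)$-acyclic space is $K(i)$-acyclic for $1\leq i\leq h$.
\end{theorem}

The first implies that $K(\pi,h+2)$ is $T(h)$-acyclic for every abelian group $\pi$. Indeed, products and filtered colimits reduce the claim to cyclic groups, and $K(\mathbb{Z},h+2)$ receives a mod $p$ homology equivalence from $\colim_rK(\mathbb{Z}/p^r,h+1)$.

For a spectrum $E$, consider the augmented commutative algebra
\[H(E)=\big(\Sigma^\infty_+\Omega^\infty\tau_{\geq h+3}E\big)\otimes1\in\A.\]

\begin{lemma}\label{lem:H}
The functor $H:\Sp\to\A$ preserves colimits.
\end{lemma}
\begin{proof}
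The group algebra functor $E\mapsto(\Sigma^\infty_+\Omega^\infty E)\otimes1$ preserves colimits of connective spectra. The truncation $\tau=\tau_{\geq h+3}$ preserves the zero object and filtered colimits, so it remains to treat pushouts.

Let $E_3$ be the pushout of $E_1\leftarrow E_0\to E_2$, and let $E'$ be the pushout of $\tau E_1\leftarrow\tau E_0\to\tau E_2$. By the long exact sequences, the map $E'\to\tau E_3$ is injective on $\pi_{h+3}$ and bijective on all other homotopy groups. Thus, $\Omega^\infty E'\to\Omega^\infty\tau E_3$ has connected base and fiber of the form $K(\pi,h+2)$. The total space is the colimit of the fibers over the base, and these fibers are $T(h)$-acyclic. The map is therefore a $T(h)$-equivalence, and it induces an equivalence of group algebras in $\C$.
\end{proof}

By \eqref{eq:universal}, the functor $H$ lifts to a colimit-preserving functor $\Sp\to\PP$. We write $A(E)\in\D$ for the object underlying its value at $E$, so that $A(E)_n\simeq H(E[-n])$. The lift is exact, and the forgetful functor $\PP\to\D$ preserves limits and filtered colimits. Hence
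\begin{equation}\label{eq:A}
A(E)^W\simeq A(DW\otimes E)\qquad\text{and}\qquad v_j^{-1}A(E)\simeq A(T_j\otimes E).
\end{equation}

\begin{lemma}\label{lem:nontrivial}
Suppose that $K(h)\otimes1\not\simeq0$ in $\C$. If $K(i)\otimes E\not\simeq0$ for some $1\leq i\leq h$, then $A(E)\not\simeq*$.
\end{lemma}
\begin{proof}
Put $Z=\Omega^\infty\tau_{\geq h+3}E$. Suppose that $Z$ is $K(i)$-acyclic. Then so are its iterated bar constructions $B^mZ$, and hence so is $\tau_{\geq h+3}E\simeq\colim_m(\Sigma^\infty B^mZ)[-m]$. Spectra that are bounded above are $K(i)$-acyclic, so $E$ is $K(i)$-acyclic, contrary to assumption.

By Theorem \ref{thm:bousfield}, the $K(h)$-module $K(h)\otimes\Sigma^\infty Z$ is therefore nonzero, and it contains a shift of $K(h)$ as a summand. It follows that $K(h)\otimes IH(E)$ contains a shift of $K(h)\otimes1$ as a summand. Thus, $A(E)_0=H(E)$ is nontrivial.
\end{proof}

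\begin{proof}[Proof of Theorem \ref{thm:image}\textup{(3)}]
Fix $0<i<h$, and take $A=A(K(i))$. The spectrum $T_j\otimes K(i)$ vanishes for $j\neq i$, and for $j=i$ it is a nonzero sum of shifts of $K(i)$. By \eqref{eq:A} and Lemma \ref{lem:nontrivial}, the object $v_j^{-1}A$ is trivial exactly when $j\neq i$.

Since $W$ has type $h>i$, we also have $A^W\simeq*$, although $A\not\simeq*$. Thus, $(-)^W$ is not conservative on $\D$. It is conservative on $\Alg_\Lie(\C)$, and any equivalence of $\infty$-categories preserves cotensors.
\end{proof}

The example in the introduction is $A(KU)$, which violates the condition $i=1$.

\begin{remark}\label{rem:shi}
The enveloping algebras of \cite{Shi} are constructed independently of \cite{Knu}. The answer to the conjecture does not depend on comparing the two constructions. For $h\geq2$, this is the last sentence of Theorem \ref{thm:image}.

For $h=1$, let $U'$ be Shi's functor. She proves that $U'$ is fully faithful and preserves colimits, that $\ev_0U'\Lie$ is an equivalence, and that $\Lie$ exhibits $\Sp_{T(1)}$ as the costabilization of $\Alg_\Lie(\Sp_{T(1)})$. By the last statement, $U_\infty^{-1}U'\Lie\simeq\Lie\varphi$ for an endofunctor $\varphi$ of $\Sp_{T(1)}$. Applying $Q$ shows that $\varphi$ is an equivalence. The essential image of $U_\infty^{-1}U'$ thus contains all free Lie algebras and is closed under colimits, so $U'$ is an equivalence.
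\end{remark}

\subsection{Application to Bousfield localizations}
We return to an arbitrary $\C$. The obstruction to full faithfulness below comes from the familiar description of the Tate construction as a limit of extended powers (compare \cite{Kuh04}).

\begin{proposition}\label{prop:tate}
Let $p$ be a prime such that $(p-1)!$ is invertible in $\C$. If $U_\infty$ is fully faithful, then the Tate construction $1^{t\Sigma_p}$ vanishes in $\C$.
\end{proposition}
\begin{proof}
If $U_\infty$ is fully faithful, then so is $\CMon(U_\infty)$, and hence so is $S$, by Lemma \ref{lem:abelian}. By \eqref{eq:P}, the right adjoint of $S$ sends $P$ to $\lim_m(IP_m)[m]$, with transition maps induced by the canonical map $(IA)[1]\to I(\Sigma A)$. The unit of this adjunction at $1$ is the inclusion
\[1\longrightarrow\lim_m\bigoplus_{k\geq1}\Sym^k(1[-m])[m]\]
of the summand $k=1$, and the transition maps respect the decomposition. Since the unit is an equivalence, the tower with $k=p$ has limit zero.

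Let $\rho$ be the reduced permutation representation of $\Sigma_p$, and put $X_m=1^{S^{m\rho}}$. The tower in question is $\{(X_m)_{h\Sigma_p}\}$, with maps induced by the inclusions $S^{m\rho}\subseteq S^{(m+1)\rho}$. The colimit of these spheres is contractible, so $\lim_mX_m^{h\Sigma_p}\simeq0$. The norm cofiber sequence now gives $\lim_mX_m^{t\Sigma_p}\simeq0$.

The cofiber of $X_m\to X_0=1$ is $1^{S(m\rho)_+}$, where $S(m\rho)$ is the unit sphere. This sphere is a finite $\Sigma_p$-complex whose stabilizers are proper Young subgroups. Their orders are invertible in $\C$, so the Tate construction of $1^{S(m\rho)_+}$ vanishes. The tower $\{X_m^{t\Sigma_p}\}$ is therefore constant with value $1^{t\Sigma_p}$.
\end{proof}

For example, $U_\infty$ is not fully faithful for spectra, or for modules over $\mathbb{Z}$ or $\mathbb{F}_p$, although it is conservative by Theorem \ref{thm:conservative}.

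\begin{proof}[Proof of Theorem \ref{thm:classification}]
Suppose that $U_\infty$ is fully faithful for $\C=\Sp_R$. The Tate construction in $\Sp_R$ is the $R$-localization of the one in spectra, which is lax symmetric monoidal \cite[I.3.1]{NS}. For $X\in\Sp_R$ with an action of the cyclic group $C_p$, the spectrum $L_R(X^{tC_p})$ is therefore a module over $L_R(1^{tC_p})$, and by restriction over $L_R(1^{t\Sigma_p})$. The last ring vanishes by Proposition \ref{prop:tate}. Thus, all norm maps for $C_p$ are equivalences in $\Sp_R$.

Since $\Sp_R$ is stable and $p$-local, the same follows for every finite group \cite[\S4.4]{HL}; that is, $\Sp_R$ is $1$-semiadditive. By \cite[Theorem B]{CSY}, this happens for a nonzero $p$-local homotopy ring spectrum $R$ if and only if $\Sp_{K(h)}\subseteq\Sp_R\subseteq\Sp_{T(h)}$ for some $h\geq0$.

Conversely, given these inclusions, $\Sp_R$ is $T(h)$-local, and the object $K(h)\otimes1=L_RK(h)\simeq K(h)$ is nonzero. By Theorem \ref{thm:image}, $U_\infty$ is fully faithful, and it is an equivalence exactly when $h\leq1$. It remains to recall that $\Sp_{T(1)}=\Sp_{K(1)}$ \cite{Mah,Mil}.
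\end{proof}

\section{Delooping the tower}\label{sec:deferred}
This section contains the proof of Proposition \ref{prop:deloopable}. The bar construction of $\D$ and the shift are both given levelwise by bar constructions, but they use different multiplications, and we need to identify them compatibly across the whole tower. We do so by reducing to the case of spaces, where the recognition principle makes the compatibility automatic.

\subsection{Diagonals}
In a symmetric monoidal $\infty$-category with terminal unit, call a map $x\to x\otimes x$ a \emph{diagonal} if both of its projections to $x$ are homotopic to the identity. The following is a form of the Eckmann--Hilton argument.

\begin{lemma}\label{lem:EH}
Let $F:\V\to\V'$ be a morphism of $\K$, and let $\delta$ be a diagonal on the object $F$ of $\Fun^\otimes(\V,\V')$. If $d$ is a diagonal on $x\in\V$, then $F(d)\simeq\delta_x$.
\end{lemma}
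\begin{proof}
By naturality, $\delta_{x\otimes x}\circ F(d)\simeq(Fd\otimes Fd)\circ\delta_x$ as maps $Fx\to(Fx)^{\otimes4}$. Since $\delta$ is monoidal, $\delta_{x\otimes x}$ is $\delta_x\otimes\delta_x$ followed by the interchange of the middle factors. After projecting onto the first and fourth factors, the left side becomes $F(d)$ and the right side becomes $\delta_x$.
\end{proof}

\begin{lemma}\label{lem:cartesian}
For every $\X\in\K$, the symmetric monoidal structure of $\Tow(\X)$ is Cartesian.
\end{lemma}
\begin{proof}
For an algebra $A$ in any object of $\K$, the comultiplication
\[1\otimes_A1\simeq1\otimes_AA\otimes_A1\longrightarrow1\otimes_A1\otimes_A1\simeq BA\otimes BA\]
is a diagonal \cite[5.2.2]{HA}. The functor $B_\X$ is the bar construction of the tautological algebra in $\Fun^\otimes(\Alg(\X),\X)$, so it carries a diagonal in that $\infty$-category. Applying $\Alg^n$, we obtain a diagonal on the symmetric monoidal functor $t_n$.

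Put $\V_n=\Fun^\otimes(\Tow(\X),\Alg^n(\X))$. Composition with $t_n$ is a symmetric monoidal functor $(t_n)_*:\V_{n+1}\to\V_n$ that inherits a diagonal and sends $\ev_{n+1}$ to $\ev_n$. Evaluating its diagonal at $\ev_{n+1}$ gives a diagonal $\Delta_n$ on $\ev_n$. By Lemma \ref{lem:EH}, we have $(t_n)_*\Delta_{n+1}\simeq\Delta_n$.

A compatible sequence of path components in a tower of spaces lifts to a point of the limit. Thus, the $\Delta_n$ lift to a morphism $\Delta:\id\to\id\otimes\id$ in
\[\lim_n\V_n=\Fun^\otimes(\Tow(\X),\Tow(\X)).\]
Its two projections $a,b:\id\to\id$ are equivalences, since they are so at each level. Hence $(a^{-1}\otimes b^{-1})\Delta$ is a diagonal on $\id$. A symmetric monoidal structure with terminal unit and a natural, monoidal diagonal is Cartesian, by the dual of \cite[2.4.3.19]{HA}.
\end{proof}

\subsection{Coalgebras}
Let $\K^\times\subseteq\K$ be the subcategory whose objects are Cartesian and presentable and whose morphisms preserve all colimits. Let $\mathcal{Z}$ be the $\infty$-category of cocommutative coalgebras in $\C_*$, or equivalently of coaugmented cocommutative coalgebras in $\C$. It is presentable \cite[3.1.4]{Ell}, and the forgetful functor $\mathcal{Z}\to\C_*$ is symmetric monoidal and creates colimits.

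By the dual of \cite[3.2.4.7]{HA}, $\mathcal{Z}$ is Cartesian, so it lies in $\K^\times$. It is moreover universal with this property: for Cartesian $\V$, the forgetful functor induces an equivalence
\begin{equation}\label{eq:coalgebras}
\Fun^\otimes(\V,\mathcal{Z})\simeq\Fun^\otimes(\V,\C_*),
\end{equation}
by the dual of \cite[2.4.3.18]{HA}.

\begin{lemma}\label{lem:coalgebras}
The forgetful functor induces an equivalence $\Tow(\mathcal{Z})\to\Tow(\C_*)=\D$.
\end{lemma}
\begin{proof}
The functor $\Fun^\otimes(\V,-)$ commutes with $\Alg$ and with limits. By \eqref{eq:coalgebras}, it therefore inverts the map in question whenever $\V$ is Cartesian. The source and target are themselves Cartesian by Lemma \ref{lem:cartesian}, so the claim follows from the Yoneda lemma.
\end{proof}

\subsection{Reduction to spaces}
Write $\Spc_*$ for the $\infty$-category of pointed spaces and $\M=\Mon(\Spc_*)$. In this subsection, $\otimes$ denotes the tensor product of pointed presentable $\infty$-categories, whose unit is $\Spc_*$.

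\begin{lemma}\label{lem:tensor}
The functor $\Alg$ and the transformation $B:\Alg\to\id$ restrict to $\K^\times$. There they are naturally equivalent to $\M\otimes-$ and $B_{\Spc_*}\otimes-$, respectively.
\end{lemma}
\begin{proof}
For $\Y$ pointed and presentable, let $s\Y$ be the $\infty$-category of simplicial objects that are trivial in degree zero. The formula $\V\otimes\Y\simeq\Fun^R(\Y^{\mathrm{op}},\V)$ of \cite[4.8.1.17]{HA} identifies $s\Y$ with $s\Spc_*\otimes\Y$, and it identifies the localization $\Mon(\Y)$ of $s\Y$ with $\M\otimes\Y$. Under the first identification, a left adjoint $F$ in the variable $\Y$ acts degreewise, and geometric realization is induced by that of $\Spc_*$. Realization factors through the localization, because its right adjoint $\Cech$ takes values in monoids. The resulting functor $B_{\Spc_*}\otimes\Y$ is thus realization restricted to $\Mon(\Y)$.

The functor $\M\otimes F$ is given by applying $F$ degreewise and then localizing. If $F$ preserves finite products, then it preserves monoids, and no localization is needed. Over $\K^\times$, the localizations $\M\otimes\Y$ therefore form the subfunctor $\Mon(\Y)\subseteq s\Y$, compatibly with realization, as claimed. In particular, $\Alg(\Y)$ is presentable, and $\Alg(F)$ and $B_\Y$ preserve colimits.
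\end{proof}

\begin{lemma}\label{lem:shift}
For $\Y\in\K^\times$, the bar construction $\Alg(\Tow(\Y))\to\Tow(\Y)$ is equivalent to the shift. In particular, it is an equivalence.
\end{lemma}
\begin{proof}
The two functors are the limits of two maps of towers
\[b,t:\{\Alg^{n+1}(\Y)\}_{n\geq0}\longrightarrow\{\Alg^n(\Y)\}_{n\geq0}.\]
The map $b$ has components $b_n=B_{\Alg^n(\Y)}$ and is given by the naturality of $B$. The map $t$ consists of the transition functors $t_n$. By Lemma \ref{lem:tensor}, the towers and both maps are obtained from those for $\Spc_*$ by tensoring with $\Y$.

For $n\geq1$, let $\mathcal{G}_n\subseteq\Alg^n(\Spc_*)$ be the full subcategory of grouplike $\E_n$-spaces, and let $\mathcal{G}_0=\Spc_*$. These subcategories are presentable and closed under colimits. A bar construction of spaces is connected, so both $b_n$ and $t_n$ carry all of $\Alg^{n+1}(\Spc_*)$ into $\mathcal{G}_n$.

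By the recognition principle \cite[5.2.6.10]{HA}, the iterated bar construction
\[t_0\cdots t_{n-1}:\mathcal{G}_n\to\Spc_*\]
is fully faithful. Thus, $\{\mathcal{G}_n\}$ is levelwise a full subcategory of the constant tower at $\Spc_*$. A map from any tower to a constant tower is determined by its component at level $0$, so the same is true of a map to $\{\mathcal{G}_n\}$. Since $b_0=t_0$, the restrictions of $b$ and $t$ to $\{\mathcal{G}_{n+1}\}$ are equivalent as maps of towers.

Tensoring with $\Y$ and passing to limits, we find that the bar construction and the shift agree after precomposition with
\[\lim_n\big(\mathcal{G}_{n+1}\otimes\Y\big)\longrightarrow\lim_n\big(\Alg^{n+1}(\Spc_*)\otimes\Y\big).\]
This functor is an equivalence, because the two towers are cofinal subtowers of the one obtained by tensoring
\[\cdots\to\mathcal{G}_{n+2}\to\Alg^{n+2}(\Spc_*)\to\mathcal{G}_{n+1}\to\Alg^{n+1}(\Spc_*)\to\cdots\]
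with $\Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deloopable}]
By Lemmas \ref{lem:cartesian} and \ref{lem:coalgebras}, $\D\simeq\Tow(\mathcal{Z})$ is a Cartesian object of $\K$. By Lemma \ref{lem:tensor}, it is a limit of presentable $\infty$-categories along left adjoints, so it is presentable. It is deloopable by Lemma \ref{lem:shift}.

Let $F:\Y\to\C_*$ be as in the statement. By \eqref{eq:coalgebras}, it lifts to a symmetric monoidal functor $\widetilde F:\Y\to\mathcal{Z}$, which preserves colimits because the forgetful functor creates them. By Lemma \ref{lem:tensor}, each $\Alg^n(\widetilde F)$ preserves colimits, as do the transition functors of both towers. Hence $\Tow(F)\simeq\Tow(\widetilde F)$ preserves colimits.
\end{proof}

\end{document}
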